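\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\defi}[1]{\textsf{#1}}

\title{Smooth lattice polytopes of large codegree and small $\QQ$-codegree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the codegree of a smooth lattice polytope is not bounded by any
function of its $\QQ$-codegree. In particular, for every $\varepsilon>0$ there is
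a very ample divisor $L$ on a smooth toric variety $X$ such that
$K_X+\varepsilon L$ is big and $K_X+L$ has no sections. For towers of projective
bundles, we find the best constant comparing the two invariants.
\end{abstract}

\maketitle

\section{Main result}

We compare the two basic invariants of polyhedral adjunction theory for smooth
polytopes. In what follows, $P$ is a lattice polytope of dimension $d$, and
$(X,L)$ is the associated polarized complex toric variety. The polytope is
\defi{smooth} if $X$ is smooth, and it is \defi{hollow} if it has no interior
lattice points.

The invariants were brought together by Dickenstein--Di Rocco--Piene~\cite{DDP},
who used adjunction theory to study smooth polytopes with many hollow dilates.
The first comes from Ehrhart theory, and the second from birational geometry.

\begin{defn}\label{defn:codegree}
The \defi{codegree} $\cd(P)$ is the least integer $k>0$ such that $kP$ is not
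hollow. The \defi{$\QQ$-codegree} $\mu(P)$ is the least real number $t>0$ such
that $tP$ contains a real point at lattice distance at least $1$ from every facet.
\end{defn}

\noindent Equivalently, $\cd(P)$ is the least $k$ with $H^0(X,K_X+kL)\neq0$, and
$\mu(P)$ is the least $t$ for which $K_X+tL$ is pseudo-effective; see~\cite{DHNP}.
One always has $\mu(P)\leq\cd(P)\leq d+1$.

Suppose that $P$ is smooth. If $K_X+\mu(P)L$ is nef, in which case $P$ is called
\defi{$\QQ$-normal}, then $\cd(P)=\lceil\mu(P)\rceil$, because nef line bundles on
toric varieties have sections~\cite{DDP}. Dickenstein--Nill proved that this
applies whenever $\cd(P)\geq(d+3)/2$~\cite{DN}. One is led to ask whether
smoothness alone forces $\cd(P)=\lceil\mu(P)\rceil$, or at least bounds $\cd(P)$
in terms of $\mu(P)$. It does neither.

\begin{thm}\label{thm:main}
Let $h,s\geq2$ and $n>hs$ be integers. There is a smooth lattice polytope $P$ of
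dimension $sn^{h-1}-1$ such that
\[
\cd(P)=hs
\qquad\text{and}\qquad
s\leq\mu(P)\leq s\left(\frac{n}{n-hs}\right)^{h-1}.
\]
\end{thm}

The polytope is a tower of simplices indexed by a tree. The facts that we need
about such towers are proved in Lemma~\ref{lem:tower}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $N=n-hs$, and write $[m]=\{1,\dots,m\}$. For $1\leq j\leq h$, let
$I_j=[s]\times[n]^{j-1}$, regarded as a set of words of length $j$, and let
$I=I_1\sqcup\dots\sqcup I_h$. For $t>0$, consider the points $x\in\RR^I_{\geq0}$
that satisfy
\begin{equation}\label{eq:tree}
\sum_{w\in I_1}x_w=t,
\qquad\qquad
\sum_{a=1}^n x_{wa}=t+Nx_w\quad\text{for all } w\in I_1\sqcup\dots\sqcup I_{h-1}.
\end{equation}
Let $P$ be this set for $t=1$, so that the set for general $t$ is $tP$. Then $P$
is a tower of height $h$ in the sense of Definition~\ref{defn:tower}. By
Lemma~\ref{lem:tower}, it is a smooth lattice polytope of dimension
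\[
(s-1)+\sum_{j=1}^{h-1}sn^{j-1}(n-1)=sn^{h-1}-1,
\]
and the coordinates $x_w$ are the lattice distances to the facets of $tP$.

We first compute the codegree. Suppose that $k<hs$ and that $x$ is an interior
lattice point of $kP$. We claim that $x_w\geq h-j+1$ for all $w\in I_j$. This holds
for $j=h$, since $x$ is interior. Let $j<h$, assume the claim for $j+1$, and set
$i=h-j\geq1$. For $w\in I_j$, the equations~\eqref{eq:tree} give $k+Nx_w\geq in$.
If $x_w\leq i$, then
\[
k\geq i(n-N)=ihs\geq hs,
\]
which is false. As $x_w$ is an integer, we get $x_w\geq i+1$, and the claim follows.
The case $j=1$ now gives $k=\sum_{w\in I_1}x_w\geq hs$, a contradiction. Hence
$\cd(P)\geq hs$.

For $k=hs$, set $x_w=h$ for $w\in I_1$. Whenever $x_w$ is a positive integer, we
have $k+Nx_w\geq hs+N=n$, and so $k+Nx_w$ is a sum of $n$ positive integers
$x_{wa}$. Proceeding by word length produces an interior lattice point of $kP$.
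Thus $\cd(P)=hs$.

We turn to the $\QQ$-codegree. The first equation in~\eqref{eq:tree} shows that
$\mu(P)\geq s$. Let $\rho=n/N>1$ and $t=s\rho^{h-1}$. Define a point $x\in tP$ by
$x_w=\rho^{h-1}$ for $w\in I_1$ and by $x_{wa}=(t+Nx_w)/n$ for longer words. Then
$x_{wa}\geq x_w/\rho$, so $x_w\geq\rho^{h-j}\geq1$ for every $w\in I_j$. Therefore
$\mu(P)\leq s\rho^{h-1}$.
\end{proof}

We record two consequences and place them among earlier results. The first
measures the gap between the invariants in terms of the dimension.

\begin{cor}\label{cor:growth}
For every sufficiently large $d$, there is a smooth lattice polytope $P$ of
dimension $d$ with
\[
\mu(P)<2e
\qquad\text{and}\qquad
\cd(P)\geq(1-o(1))\frac{\log d}{\log\log d}.
\]
\end{cor}

\begin{proof}
Let $h$ be the largest integer with $2(2h^2)^{h-1}\leq d+1$. Then
$2h\geq(1-o(1))\log d/\log\log d$. Theorem~\ref{thm:main}, with $s=2$ and $n=2h^2$,
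gives a smooth polytope of dimension at most $d$, codegree $2h$, and $\QQ$-codegree
at most $2(h/(h-1))^{h-1}<2e$. Each invariant of a product is the maximum of its
values on the factors, and both equal $1$ on $[0,2]$. We may therefore multiply by
copies of $[0,2]$ to reach dimension $d$.
\end{proof}

The second consequence concerns hypersurfaces. Hollow polytopes whose general
hypersurface is of general type already occur in dimension three, where they give
Godeaux surfaces; see Batyrev--Kasprzyk--Schaller~\cite{BKS}, and
see~\cite{batyrev} for the general theory. Those polytopes are singular, and the
surfaces have nontrivial fundamental group. Theorem~\ref{thm:main} yields examples
with neither feature, in which the adjoint divisor becomes big arbitrarily early.

\begin{cor}\label{cor:adjoint}
For every $0<\varepsilon\leq1$, there is a smooth projective toric variety $X$
with a very ample divisor $L$ such that $K_X+\varepsilon L$ is big and
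$H^0(X,K_X+L)=0$. A general $D\in|L|$ is smooth, simply connected and of general
type, and $H^0(D,\Omega_D^p)=0$ for all $p>0$.
\end{cor}

\begin{proof}
Take $P$ as in Corollary~\ref{cor:growth}, and let $Q=(\cd(P)-1)P$. Then $Q$ is
smooth and hollow, and $\mu(Q)=\mu(P)/(\cd(P)-1)<\varepsilon$ once $d$ is large.
Let $(X,L)$ correspond to $Q$. The divisor $L$ is very ample
by~\cite[Theorem~6.1.15]{CLS}, and $H^0(X,K_X+L)=0$ because $Q$ is hollow.

Choose a rational number $t$ with $\mu(Q)<t<\varepsilon$. Then $K_X+tL$ is
$\QQ$-linearly equivalent to an effective torus-invariant $\QQ$-divisor $E$. Hence
$K_X+\varepsilon L$ is big. A general $D\in|L|$ is smooth and is not a component of
$E$, so $K_D\sim_\QQ(E+(1-t)L)|_D$ is big as well. It is simply connected by the
Lefschetz hyperplane theorem. Finally, $H^p(X,\cO_X(-L))$ vanishes for $p<d$ by
Kodaira vanishing and for $p=d$ by Serre duality. It follows that
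$H^p(D,\cO_D)\cong H^p(X,\cO_X)=0$ for $p>0$, and Hodge symmetry finishes the proof.
\end{proof}

Letting $n\to\infty$ in Theorem~\ref{thm:main} gives towers of height $h$ for which
$\cd(P)/\mu(P)$ tends to $h$. Up to rounding, no tower of that height does better.

\begin{thm}\label{thm:sharp}
If $P$ is a tower of height $h\geq1$, then $\cd(P)\leq\lceil h\,\mu(P)\rceil$. The
factor $h$ cannot be replaced by any smaller real number.
\end{thm}

\begin{proof}
Write $\mu=\mu(P)$ and $k=\lceil h\mu\rceil$. Some point of $\mu P$ has all of its
coordinates at least $1$. Scaling by $k/\mu$ gives a point of the tower $kP$ with all
coordinates at least $h$, and so $kP$ is not hollow by Lemma~\ref{lem:rounding}.

Now let $0<c<h$, and choose $s\geq2$ with $cs<hs-1$. If $h\geq2$ and $n$ is large,
then the polytope of Theorem~\ref{thm:main} has
$\lceil c\,\mu(P)\rceil\leq hs-1<\cd(P)$. If $h=1$, the unimodular simplex with $s$
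vertices has the same property.
\end{proof}

The mechanism behind Theorem~\ref{thm:main} is a familiar source of integrality gaps
in integer programming. A constraint with a large coefficient forces a variable to
be slightly larger than an integer, and this costs a lattice point almost a whole
unit. The construction repeats this loss at every level of a tree while keeping all
vertices smooth.

\begin{remark}\label{rmk:scope}
Our results fall short of determining the largest value of $\cd(P)/\mu(P)$ among
smooth hollow polytopes of dimension $d$. Corollary~\ref{cor:growth} is only a lower
bound, and Theorem~\ref{thm:sharp} applies only to towers. They also do not decide
Oda's question of whether smooth polytopes have the integer decomposition
property~\cite{oda}. Indeed, towers have that property by work of
Curtis--Le--Lowen~\cite{CLL}.
\end{remark}

\section{Two lemmas on towers of simplices}

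\begin{defn}\label{defn:tower}
Let $I=I_1\sqcup\dots\sqcup I_h$ be a finite set, and suppose that each $I_j$ is
partitioned into \defi{blocks} with at least two elements. For each block
$b\subseteq I_j$, let $g_b$ be an affine function, with integer coefficients, of the
coordinates indexed by $I_1\sqcup\dots\sqcup I_{j-1}$. Let $P_0$ be a point, and set
\[
P_j=\Big\{x\in\RR_{\geq0}^{I_1\sqcup\dots\sqcup I_j}\ :\
\sum_{i\in b}x_i=g_b(x)\text{ for all blocks }b\subseteq I_1\sqcup\dots\sqcup I_j\Big\}.
\]
We call $P=P_h$ a \defi{tower of height $h$} if $g_b$ is strictly positive on
$P_{j-1}$ for every $j$ and every block $b\subseteq I_j$. Its affine lattice consists
of the integer solutions of the block equations.
\end{defn}

Geometrically, each of the $h$ stages is a fiber product of projectivized sums of line
bundles over the previous stage. Positivity of the $g_b$ implies that every projection
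$P_j\to P_{j-1}$ is surjective. The dilate $tP$ is obtained by multiplying the
constant terms of the $g_b$ by $t$, so positive integer dilates of towers are towers.
The next lemma is standard, and we include a proof for completeness.

\begin{lemma}\label{lem:tower}
Let $P\subseteq\RR^I$ be a tower with $r$ blocks.
\begin{enumerate}
\item The set $P$ is a smooth lattice polytope of dimension $d=|I|-r$.
\item Its facets are the sets $P\cap\{x_i=0\}$ for $i\in I$, and $x_i$ is the lattice
distance to the corresponding facet.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C\subseteq I$ contain exactly one element of each block. The block equations can
be solved for the coordinates in $C$, one stage at a time and with integer
coefficients. Thus the $d$ coordinates outside $C$ identify the affine lattice with
$\ZZ^d$. Induction on the stage shows that $P$ is bounded and has a point with all
coordinates positive. Hence $P$ is a polytope of dimension $d$.

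At any point of $P$, every block has a positive coordinate, so at most $d$
coordinates vanish. At a vertex, at least $d$ coordinates vanish. The coordinates
vanishing at a vertex are therefore exactly those outside some set $C$ as above.
They form a system of lattice coordinates, in which the vertex is the origin and
$P$ is locally the positive orthant. This proves (1).

Conversely, by positivity of the $g_b$, setting the coordinates outside any such $C$
equal to zero gives a point of $P$, which is a vertex. As blocks have at least two
elements, each $i\in I$ lies outside some $C$. So $x_i$ is one of the lattice
coordinates at some vertex, and (2) follows.
\end{proof}

\begin{lemma}\label{lem:rounding}
Let $P$ be a tower of height $h$. If $P$ has a real point with all coordinates at
least $h$, then it has a lattice point with all coordinates at least $1$.
\end{lemma}

\begin{proof}
We induct on $h$, the case $h=0$ being vacuous. Let $x$ be the given point and let
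$\bar x$ be its image in $P_1$. The coordinates of $\bar x$ in each block have an
integer sum. We can therefore round each of them up or down so as to obtain a lattice
point $y\in P_1$. Put $\lambda=(h-1)/h$. Since $\bar x_i\geq h$, we have
\[
y_i\geq1
\qquad\text{and}\qquad
y_i\geq\bar x_i-1\geq\lambda\bar x_i
\qquad\text{for all }i\in I_1.
\]
It follows that $(y-\lambda\bar x)/(1-\lambda)$ lies in $P_1$. Lift it to a point
$x'\in P$. Then $\lambda x+(1-\lambda)x'$ is a point of $P$ over $y$, and all of its
coordinates are at least $\lambda h=h-1$. Because $y$ is a lattice point, the fiber of
$P\to P_1$ over $y$ is a tower of height $h-1$. The induction hypothesis, applied to
this fiber, gives the required point.
\end{proof}

\section{Examples}

\begin{example}\label{ex:eleven}
Take $h=s=2$ and $n=6$ in Theorem~\ref{thm:main}. The dilate $tP$ is cut out of the
positive orthant by
\[
y_1+y_2=t,\qquad u_1+\dots+u_6=t+2y_1,\qquad v_1+\dots+v_6=t+2y_2,
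\]
and $X$ is a $\PP^5\times\PP^5$-bundle over $\PP^1$. If all coordinates are at least
$1$, then adding the last two equations gives $4t\geq12$. For $t=3$ there is exactly
one such point: it has $y_1=y_2=3/2$, and its other coordinates equal $1$. Thus
$\mu(P)=3$, whereas $\cd(P)=4$. Here $K_X+3L$ has no sections, but $2(K_X+3L)$ has one.
\end{example}

\begin{example}\label{ex:eight}
Allowing fibers of different dimensions gives a smaller example. Let $Q$ be the
eight-dimensional tower defined by
\[
y_1+y_2=3,\qquad u_1+\dots+u_4=1+2y_1,\qquad v_1+\dots+v_5=1+3y_2.
\]
An interior lattice point would have $y_1\geq3/2$ and $y_2\geq4/3$. As $y_1$ and $y_2$
are integers, this forces $y_1+y_2\geq4$, so $Q$ is hollow. The dilate $2Q$ has interior
lattice points with $y_1=y_2=3$, and hence $\cd(Q)=2$.

A real point of $tQ$ with all coordinates at least $1$ must satisfy
\[
3t=y_1+y_2\geq\frac{4-t}{2}+\frac{5-t}{3},
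\]
that is, $t\geq22/23$. Equality is attained at $(y_1,y_2)=(35/23,31/23)$, with all other
coordinates equal to $1$. So $\mu(Q)=22/23$. As in Corollary~\ref{cor:adjoint}, a general
hyperplane section of this $\PP^3\times\PP^4$-bundle over $\PP^1$ is a simply connected
sevenfold of general type with no holomorphic forms of positive degree.
\end{example}

\begin{remark}
Both examples have Picard number three, and this is the least possible. By
Kleinschmidt's classification~\cite{kleinschmidt}, a smooth polytope with at most $d+2$
facets is a tower with at most two blocks. Let $k\geq\mu(P)$ be an integer. In the first
block of $kP$, the points with all coordinates at least $1$ form a lattice simplex,
possibly a single point. If there is a second block $b$, then $g_b$ attains its maximum
on this simplex at a vertex, and the maximum is at least $|b|$. In either case $kP$ has
an interior lattice point, so $\cd(P)=\lceil\mu(P)\rceil$.
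\end{remark}

\begin{remark}
We do not know the least dimension of a smooth polytope with
$\cd(P)\neq\lceil\mu(P)\rceil$. It is at most seven. To see this, replace the last
equation of Example~\ref{ex:eight} by $v_1+\dots+v_4=1+2y_2$. The resulting tower is
hollow and has $\QQ$-codegree $1$.
\end{remark}

\end{document}
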